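# Cross-ratio distortion for multimodal maps: the optimal smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an interval map of class $C^{1+\mathrm{Lip}}$ with finitely many non-flat critical points. We prove that every diffeomorphic branch of an iterate whose image lies near a given non-periodic point has cross-ratio distortion bounded below by a constant close to 1. No disjointness or Schwarzian condition is assumed. The Lipschitz condition on $Df$ cannot be replaced by any weaker modulus of continuity.

## 1. Introduction

Let $J\subset T$ be intervals such that $T\setminus J$ has two components $L,R$. Put
$$B(T,J)=\frac{|T||J|}{|L||R|},\qquad A(T,J)=\frac{|T||J|}{|L\cup J||J\cup R|}.$$
For $h$ monotone on $T$ put $B(h,T,J)=B(hT,hJ)/B(T,J)$, and define $A(h,T,J)$ likewise.

**Previous results.**

* Kozlovski [K] treated $C^3$ unimodal maps whose non-flat critical point $c$ is not attracted to a periodic attractor. For every $K<1$ he found a neighbourhood $V$ of $c$ such that $B(f^n,T,J)>K$ whenever $f^n|_T$ is monotone and $f^n(T)\subset V$.
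* Van Strien and Vargas [SV] extended Kozlovski's negative Schwarzian and Koebe theorems to $C^3$ multimodal maps. See [LS] for higher-order Koebe estimates.
* Todd [T] proved Kozlovski's estimate, for $A$ and $B$, for $C^{2+\eta}$ unimodal maps with $\eta>0$.

For $C^2$ maps, the estimates known to me assume a bound on the total length of the orbit of $T$ [MS] or of $J$ [GSS, SV]. In general $\sum|f^kT|$ is unbounded, because of almost parabolic passages. This is where Todd needs $\eta>0$.

**New results.** Let $M$ be a compact interval. Let $\mathcal A$ be the class of $C^1$ maps $f:M\to M$ with finitely many critical points, all interior, such that:

* $Df$ is locally Lipschitz away from the critical points;
* near each critical point $c$ we have $|f(x)-f(c)|=|\phi_c(x)|^{\ell_c}$, where $\ell_c>1$ and $\phi_c$ is a $C^{1+\mathrm{Lip}}$ diffeomorphism with $\phi_c(c)=0$.

This class contains all $C^2$ maps with non-flat critical points. Both turning points and inflection points are allowed.

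**Theorem A.** *Let $f\in\mathcal A$, and let $X\subset M$ be a compact set containing no periodic point with multiplier of modulus at most 1. For every $K<1$ there is $r>0$ with the following property. If $f^n$ is a diffeomorphism on an open interval $T\subset M$ and $f^n(T)\subset(z-r,z+r)$ for some $z\in X$, then*
$$B(f^n,T,J)>K\quad\text{and}\quad A(f^n,T,J)>K\qquad\text{for all }J\subset T.$$

Taking $f$ unimodal and $X=\{c\}$ recovers Todd's theorem. Theorem A lowers the smoothness to $C^{1+\mathrm{Lip}}$, allows any number of critical points, and applies near non-critical points too. If all periodic points are hyperbolic repelling, it applies to every branch with short image. Combined with (Q2) below, it gives a Koebe principle without disjointness for $\mathcal A$.

**Theorem B.** *Let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. There is a unimodal map $f$, quadratic near its critical point $c$, such that $Df$ has modulus of continuity $O(\omega)$, $c$ is mapped to a topologically repelling fixed point, and for every neighbourhood $V$ of $c$,*
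$$\inf\{B(f^n,T,J): f^n|_T\text{ is a diffeomorphism},\ f^n(T)\subset V\}=0.$$

**Method.** We cut the orbit of $T$ into blocks of two kinds. In blocks of the first kind the intervals are disjoint. We bound their total length by the largest measure of a *tower*, a set on which $f$ is injective, and show that the resulting bounds decay geometrically (§§3–5). Blocks of the second kind have periodic itinerary. There we compare the return map with an elliptic Möbius map instead of summing lengths (§6).

Several ingredients adapt known ideas: the shortest-interval argument [MS, SV], approximation of the nonlinearity in $L^1$ [KO], Singer's argument [MS], and the Möbius model behind Yoccoz's lemma [FM].

## 2. Preliminaries

Extend $f$ within $\mathcal A$ to an interval $\hat M$ with $M\subset\operatorname{int}\hat M$ and $f(\partial\hat M)\subset\partial\hat M$. Let $\mathcal C$ be its critical set and $b=\#\mathcal C$; we may assume $b\ge1$. Then
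$$|Df(x)|=e^{a(x)}\prod_{c\in\mathcal C}|x-c|^{\ell_c-1}\qquad\text{with }a\text{ Lipschitz}.\tag{1}$$
The letters $C$ and $\kappa$ denote large and small positive constants.

For a diffeomorphism $h$ on $T$, define the *loss*
$$e(h,T)=\sup_{J'\subset T'\subset T}\max\{0,-\log B(h,T',J')\}.$$
It is subadditive under composition. Since $A=B/(1+B)$, we have $A(h,T,J)\ge\min\{1,B(h,T,J)\}$. So it suffices to make $e(f^n,T)$ small.

The Poincaré density of $T=(u,u')$ is $\rho_T(x)=\frac1{x-u}+\frac1{u'-x}$. As $J$ shrinks to $x$,
$$B(h,T,J)\to|Dh(x)|\,\rho_{hT}(hx)/\rho_T(x).\tag{2}$$

We write $\lambda Y$ for the interval concentric with $Y$ of length $\lambda|Y|$. We say that $Y$ is *$\delta$-well inside* $W$ if $(1+2\delta)Y\subset W$.

A *pullback of order $t$* of an open interval $W$ is a component of $f^{-t}(W)$. A *chain* is a sequence $W_0,\dots,W_t$ in which $W_j$ is a component of $f^{-1}(W_{j+1})$. Its *multiplicity* is the largest number of members with a common point.

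An open interval $I$ is *nice* if the forward orbit of $\partial I$ misses $I$. Its pullbacks are nice. If two of them meet, the one of higher order is contained in the other. If $t\ge1$ is minimal with $f^t(x)\in I$, the pullback of order $t$ containing $x$ is an *entry domain*. It is a *return domain* if $x\in I$. In the corresponding chain, any $t$ consecutive members are disjoint.

We use the following published results.

**(Q1) No wandering intervals** [MS, Chapter IV; SV]. If $L$ is an interval with $\inf_t|f^tL|=0$, or on which all iterates are monotone, then every point of $L$ converges to a periodic orbit.

**(Q2) Minimum and Koebe principles** [MS, Theorems IV.1.1 and IV.1.2]. Suppose $e(h,T)\le E$. For $x<y<x'$ in $T$ we have $|Dh(y)|\ge e^{-3E}\min\{|Dh(x)|,|Dh(x')|\}$. If $hY$ is $\delta$-well inside $hT$, then $h$ has distortion at most $C(\delta,E)$ on $Y$, and $Y$ is $\kappa(\delta,E)$-well inside $T$.

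**(Q3) Improved macroscopic Koebe principle** [SV, Theorem C(1) and erratum; valid in class $C^{1+\mathrm{Zygmund}}$]. For each $\delta>0$ there is $\delta'>0$ with the following property. If $I'$ and $I$ are nice and $I'$ is $\delta$-well inside $I$, then every pullback of $I'$ of order at least 1 lying in $I$ is $\delta'$-well inside the return domain of $I$ containing it.

**Lemma 1.** *A non-periodic point $z\in M$ has arbitrarily small nice neighbourhoods $V$. The maximal length of a pullback of $V$ tends to 0 as $V$ shrinks to $z$.*

*Proof.* If the second claim failed, some fixed interval would have iterates shrinking to $z$. By (Q1), $z$ would be periodic.

Next, every interval $L$ contains a point whose orbit closure omits $z$. Suppose not. Then each point of $L$ that converges to a periodic orbit hits $z$, so there are only countably many such points. By (Q1), two iterates of $L$ overlap. Hence some iterate lies in an interval $L'\subset\bigcup_t f^tL$ with $f^p(L')\subset L'$. The periodic points of $L'$ lie on the orbit of $z$, so there are finitely many. An interval map without points of period two has only convergent orbits [C]. Applying this to an iterate of $f^p$ on $\overline{L'}$ gives a contradiction.

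So the component of $\bigcup_{t\ge0}f^{-t}(z-r,z+r)$ containing $z$, which is nice, shrinks to $z$ as $r\to0$. ∎

**Lemma 2.** *Let $f^t$ be a diffeomorphism on $T$.*

(a) *$e(f^t,T)\le C\sum_{j<t}|f^jT|$.*

(b) *If the intervals $f^jT$, $j<t$, are disjoint, then $e(f^t,T)\to0$ uniformly as $\max_{j<t}|f^jT|\to0$.*

(c) *Write $\mathcal Nh=D^2h/Dh$. For almost every $x\in T$,*
$$|\mathcal Nf^t(x)|\le\frac{2|Df^t(x)|}{\operatorname{dist}(f^tx,\partial f^tT)}+C\sum_{j<t}|Df^j(x)|.$$

*Proof.* For real $\lambda$, a map with derivative $e^{\lambda x}\prod|x-c|^{\ell_c-1}$ has negative Schwarzian, so it has no loss. Comparing it with $f$ by Cauchy's mean value theorem gives
$$e(f,T)\le2\inf_\lambda\int_T|Da-\lambda|.$$
This proves (a). For (b), approximate $Da$ in $L^1$ by a continuous function.

For (c), put
$$\Phi_h(x,y)=\tfrac12\mathcal Nh(x)-\frac1{y-x}+\frac{Dh(x)}{h(y)-h(x)}.$$
Then $\Phi_{h_2\circ h_1}(x,y)=\Phi_{h_1}(x,y)+Dh_1(x)\Phi_{h_2}(h_1x,h_1y)$. Let $y=x+d>x$ and $k=\mathcal Nf(x)+2\operatorname{Lip}a$. By (1), $\mathcal Nf\le k$ almost everywhere on $[x,y]$. Therefore
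$$\Phi_f(x,y)\ge\frac k2\coth\frac{kd}2-\frac1d-\operatorname{Lip}a\ge-\operatorname{Lip}a.$$
The case $y<x$ is symmetric. Hence $\operatorname{sgn}(y-x)\Phi_{f^t}(x,y)\ge-\operatorname{Lip}a\sum_{j<t}|Df^j(x)|$. Now let $y$ tend to each endpoint of $T$. ∎

We say that $f^t$ is *controlled* on an interval $Y$ if there is a chain $W_0,\dots,W_t$ of multiplicity at most $m$ such that $Y\subset W_0$ and $f^tY$ is $\delta$-well inside $W_t$. In every use, $m$ and $\delta$ will be uniform.

**Lemma 3.** *If $f^t$ is controlled on $Y$, the following hold with constants depending only on $f,m,\delta$.*

(a) *$Y$ is $\kappa$-well inside $W_0$.*

(b) *After rescaling $Y$ and $f^tY$ to unit length, $f^t$ has $C^{1+\alpha}$ norm at most $C$, for some $\alpha>0$. In particular $|Df^t|\le C|f^tY|/|Y|$ on $Y$.*

(c) *$|f^tE|/|f^tY|\ge\kappa(|E|/|Y|)^C$ for every interval $E\subset Y$.*

*Moreover, $f^{j-i}$ is controlled on $f^iY$ for $i\le j\le t$, and $f^t$ is controlled on every subinterval of $(1+2\kappa)Y$.*

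*Proof.* For a single iterate, (b) and (c) hold on every interval by (1). For (a), a component $L$ of $W_0\setminus Y$ satisfies $|fL|\ge\delta|fY|$, so (b) on $L\cup Y$ gives $|L|\ge\kappa|Y|$.

For a chain without critical points, (a)–(c) follow from (Q2) and Lemma 2. A general chain consists of at most $mb$ critical steps and the diffeomorphic stretches between them, and the estimates compose. The last assertions follow from (a), applied to subchains and to the pullbacks of $(1+\delta)f^tY$. ∎

Applying (Q3) at the first entry to $I$, and then Lemma 3(a), we see that (Q3) also holds for pullbacks outside $I$, with entry domains in place of return domains.

**Lemma 4.** *Let $H_0,\dots,H_{p-1}$ be disjoint open intervals, with $p$ large and indices taken modulo $p$. Let $Y$ be an interval meeting $M$ with $f^iY\subset H_i$ for $0\le i<4p$. Then $f^{2p}$ is controlled on $Y$, and $Y$ is $\kappa$-well inside an interval meeting at most five of the $H_i$.*

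*Proof.* Fix $x\in Y\cap M$. Choose $t\in[2p,3p)$ such that $H_t$ is shortest. Then $W_t=3H_t$ meets at most three of the $H_j$. Pull it back along the orbit of $x$ to a chain $W_0,\dots,W_t$.

The map $f^{t-i}$ sends $x,\dots,f^{p-1}x$ into distinct $H_j$. So $W_i$ contains at most three of these points, and meets at most five of the $H_j$. Since $W_i$ meets $H_i$, the multiplicity is at most 33. Apply Lemma 3. ∎

**Convention.** From now on $z\in M$ is non-periodic and $V$ is a small nice neighbourhood of $z$. Constants do not depend on $V$. We take $V$ so small that:

* its pullbacks are short, and each contains at most one critical point;
* return times to $V$ are large;
* no periodic orbit attracting a critical point comes within $C|V|$ of $z$.

A short pullback of order at least 1 that contains a turning point $c$ is called *turning*. It is invariant under the local involution $\phi_c\mapsto-\phi_c$, whose derivative is close to $-1$.

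## 3. Real bounds for nests

**Lemma 5.** *Let $D_0,\dots,D_s$ be a chain of short intervals meeting $M$, with $D_0\subset D_s$ and $D_0,\dots,D_{s-1}$ disjoint. There is $j<s$, with $j=0$ or $D_j$ turning, such that $D_j$ is $\kappa$-well inside an interval containing at most $b+1$ of $D_0,\dots,D_{s-1}$.*

*Proof.* Let $D_t$, $t<s$, be shortest, and put $G_t=2D_t$. For $j=t-1,\dots,0$, let $G_j'$ be the component of $f^{-1}(G_{j+1})$ containing $D_j$. Cut it at the turning points of those $D_i\ne D_j$ that it contains, and let $G_j$ be the piece containing $D_j$.

If $D_i$ is not turning, then $f(D_i)\supset D_{(i+1)\bmod s}$. So, inductively, every $D_i\ne D_j$ in $G'_j$ is turning, and $G_j$ contains no $D_i\neq D_j$. Hence the $G_j$ have multiplicity at most 3. There are at most $2b$ cuts, since a cut inside $D_i$ requires $D_j$ to be a nearest neighbour of $D_i$.

Between cuts, Lemma 3(a) pulls space back. At a cut at $c\in D_i$, suppose that $D_j$ is $\eta$-well inside $G_j'$, with $\eta\le1$. If $\operatorname{dist}(c,D_j)\ge\eta|D_j|/6$, definite space survives the cut. Otherwise, by approximate symmetry, $D_i$ lies within $\eta|D_j|/2$ of $D_j$. Then $D_i$ is 1-well inside $G_j'$, and the index $i$ has the required property. If this never happens, the index 0 has it. ∎

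A *nest* is a sequence $I^0\supset I^1\supset\cdots$ of intervals meeting $M$, where $I^0\subset V$ is nice and $I^{d+1}$ is a return domain of $I^d$. The return times $s_d$ are nondecreasing. The *level-$d$ cycle* consists of the first $s_d$ members of the chain from $I^{d+1}$ to $I^d$.

Suppose that $s_d=\dots=s_{d+4}=s$. Then the chain
$$W_0=I^{d+5},\ \dots,\ W_{5s}=I^d\tag{3}$$
satisfies $W_i\subset W_{i+s}$, and any $s$ consecutive members are disjoint. So Lemma 4 applies to each $W_i$, $i<s$, with $H_l=W_{i+3s+l}$.

Put $N=2b+11$.

**Proposition 6.** *There are $k_1$ and $\delta>0$ such that, if the level-$d$ cycle has at least $N$ members in $I^0$, then $I^{d+k_1}$ is $\delta$-well inside $I^0$.*

*Proof.* Let $\mathcal U$ consist of $I^0$ and its turning entry domains. It suffices to find a member of a cycle of level less than $d+k_1-1$ that is $\kappa$-well inside some $U\in\mathcal U$. Indeed, (Q3) then puts $I^{d+k_1}$ well inside an entry domain of $U$, and this domain lies in $I^0$.

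Let $n_j(U)$ be the number of members of the level-$j$ cycle in $U$. It is nondecreasing in $j$. For $j\ge d$, call a member *middle* if it lies in $I^0$ and has at least $b+5$ members in $I^0$ on each side. Such a member exists.

Suppose first that five consecutive return times in the available range of levels are equal. Apply Lemma 4 to a middle $W_i$ in (3). The resulting neighbourhood lies in $I^0$, and we are done.

Otherwise the return time increases at least once every five levels. If $s_{j+1}>s_j$, the level-$(j+1)$ cycle follows the level-$j$ cycle and then makes another return to $I^j$. That return starts by following the level-$(j-1)$ cycle. Hence $n_{j+1}(U)\ge n_j(U)+n_{j-1}(U)$. Since $\#\mathcal U\le b+1$, there is a level $j\ge d$, with $j-d$ bounded, such that
$$n_{j+1}(U)=0\quad\text{or}\quad n_j(U)\ge N\qquad\text{for each }U\in\mathcal U.\tag{4}$$

Let $D_0,\dots,D_{s-1}$ be the level-$j$ cycle, and let $D_i$ be middle. In the chain from $I^{j+2}$ to $I^j$, let $W$ be the last member before $D_i$ that lies in $D_i$. It exists because $I^{j+2}\subset D_0$, and it is a return domain of $D_i$. Its cycle has a member in every $D_l$: it begins inside $D_i,\dots,D_{s-1}$ and ends with $D_0,\dots,D_{i-1}$.

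Apply Lemma 5 to this cycle. If it selects $W$, the resulting neighbourhood lies in $I^0$. Otherwise it selects a turning member $W'$, which lies in a turning $U\in\mathcal U$. By (4), $U$ contains at least $N$ members, so $U\not\subset(1+2\kappa)W'$. By symmetry, $W'$ is $\kappa/2$-well inside $U$. ∎

## 4. Towers

A *tower over* an interval $E$ is a Borel set $X$ such that every point of $X$ reaches $E$ at some time $t\ge0$, and $f$ maps $X\setminus E$ injectively into $X$. Define
$$\sigma(E)=\sup\{|X|:X\text{ is a tower over }E\}.$$
If $E\subset E'$, a tower over $E$ is a tower over $E'$, so $\sigma$ is monotone. A disjoint diffeomorphic orbit of intervals ending in $E$ forms a tower over $E$.

Let $I\subset V$ be nice, with first return map $R$. Call $I$ *$(k,\delta)$-good* if every domain of $R^k$ is $\delta$-well inside $I$.

**Lemma 7.** *Given $k$ and $\delta$, there is $\theta<1$ such that the following holds for small $V$. If $I$ is $(k,\delta)$-good and $E$ is $\delta$-well inside $I$, then $\sigma(E)\le\theta\sigma(I)$.*

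*Proof.* Let $\ell$ be the Poincaré measure $\rho_I\,dx$, and $d_I$ the Poincaré distance. Let $P$ consist of the first $k$ entries to $I$ of each critical orbit, so $\#P\le kb$. Put $d(y)=\min\{1,d_I(y,P)\}$.

*Step 1: inverse branches.* Let $y=f^t(x)$ be one of the first $k$ entries of $x$ to $I$. Let $Q\subset I$ be an open interval containing the unit Poincaré ball about $y$, with $\ell(Q)\le L$. Let $Y\ni x$ be its pullback. We claim that
$$|Df^t(x)|^{-1}\le C\,d(y)^{-\gamma}\,|Y|/|Q|,\tag{5}$$
where $C$ and $\gamma<1$ depend only on $f,k,L$.

The map $f^t$ is controlled on $Y$. Also $|f^tY|\asymp|Q|$, since $f^tY$ joins $y$ to $\partial Q$. The ball of radius $d(y)$ about $y$ pulls back diffeomorphically. So the ball of half that radius pulls back with bounded distortion. By Lemma 3(c), its pullback has length at most $Cd(y)^{1/C}|Y|$. This proves (5).

Now let $x\in I$, and put $\lambda(x)=\rho_I(x)/(|Df^t(x)|\rho_I(y))$. By (5) and Lemma 3(a), $\lambda(x)\le Cd(y)^{-\gamma}$.

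Suppose that $y=R^kx$ and $d_I(y,P)\ge L_0$. The ball of radius $L_0$ about $y$ pulls back diffeomorphically into a domain that is $\delta$-well inside $I$. By (2) and Lemma 2(b),
$$\lambda(x)\le(1+\delta)^{-1}(1+o(1))\coth(L_0/2),$$
where $o(1)\to0$ as $V$ shrinks. Fix $L_0$ large and $V$ small, so that this is at most some $\lambda_0<1$.

*Step 2: a tower has bounded Poincaré measure.* Let $X$ be a tower over $E$, and put $S=X\cap I$. Then $R$ maps $S\setminus E$ injectively into $S$. Let $S_m$ be the set of points of $S$ that reach $E$ within $m$ returns.

For $1\le j<k$, the map $R^j$ sends $S_j\setminus S_{j-1}$ injectively into $E$. By Step 1, $\ell(S_{k-1})\le C$. Likewise $R^k$ sends $S_{m+k}\setminus S_{k-1}$ injectively into $S_m$, so
$$\ell(S_{m+k})\le C+\lambda_0\,\ell(S_m)+C\int_{d_I(y,P)<L_0}d(y)^{-\gamma}\,d\ell(y).$$
The integral is uniformly bounded. Hence $\ell(S)\le C_1$ for a uniform constant $C_1$.

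*Step 3: enlarging the tower.* Partition $I$ into consecutive intervals $Q_i$, $i\in\mathbb Z$, with $\ell(Q_i)=C_1+1$. Let $\hat Q_i$ be the interior of $Q_{i-1}\cup Q_i\cup Q_{i+1}$. Then $|Q_{i\pm1}\setminus S|\ge\kappa|\hat Q_i|$.

Consider points $x$ whose first visit to $I$, at a time $t\ge0$, lies in $Q_i$. Pull $\hat Q_i$ back along such an orbit to a chain $Y_0,\dots,Y_t$. Let $m_i$ be the supremum of $\sum_j|Y_j|$ over these orbits.

Let $X_i$ be the part of $X$ whose first visit to $I$ lies in $Q_i$. Each $y\in Q_i$ has at most one backward orbit in $X\setminus I$. Summing (5) along it and integrating over $y$ gives $|X_i|\le Cm_i$.

Now choose a chain with $\sum|Y_j|\ge m_i/2$. The image $f^tY_0$ covers the interior of $Q_{i-1}$ or of $Q_{i+1}$. Call this interval $Q'$. Choose a Borel set $Z\subset Y_0$ that $f^t$ maps bijectively onto $Q'\setminus S$. Lemma 3(b), applied to $f^{t-j}$ on $Y_j$, gives $|f^jZ|\ge\kappa|Y_j|$. So $X_i'=\bigcup_{j\le t}f^jZ$ is a tower over $I$ with $|X_i'|\ge\kappa|X_i|$. It meets $I$ only in $\hat Q_i\setminus S$.

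Towers over $I$ that are disjoint in $I$ are disjoint, and their union is a tower. Add to $X$ the sets $X_i'$ with $i$ in the best residue class modulo 3. This gives $(1+\kappa)|X|\le\sigma(I)$. ∎

Put $d_0=N(N+5)$. Call a nest *rich* if, for some $d\le d_0$, its level-$d$ cycle has at least $N$ members in $I^0$.

**Proposition 8.** *There are $k_0>d_0$ and $\theta<1$ such that $\sigma(I^{k_0})\le\theta\sigma(I^0)$ for every rich nest of length at least $k_0$.*

*Proof.* Put $k=d_0+k_1$. By Proposition 6, $I^k$ is well inside $I^0$. It is a pullback of $I^0$ of order $t=s_0+\dots+s_{k-1}$, along a chain of multiplicity at most $k+1$.

Every return time to $I^k$ is at least $s_{k-1}$. So a domain $E$ of the $k$-th return to $I^k$ has order at least $t$. Hence $f^tE$ lies in a pullback of $I^k$ contained in $I^0$. By (Q3) and Lemma 3(a), $E$ is uniformly well inside $I^k$.

Thus $I^k$ is good. Since $I^{2k}$ lies in such a domain $E$, Lemma 7 applies, and we take $k_0=2k$. ∎

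**Corollary 9.** *If $z$ is not recurrent, it has neighbourhoods with arbitrarily small $\sigma$.*

*Proof.* Choose $V$ such that $f^t(z)\notin\overline V$ for $t\ge1$. Then $z$ is not in the closure of a return domain of $V$. So points that never return to $V$ accumulate at $z$ from both sides.

Let $I\ni z$ be bounded by two such points and 1-well inside $V$. It is nice and contains every return domain of $V$ that meets it. By (Q3) it is $(1,\delta)$-good, with $\delta$ uniform. Apply Lemma 7 to a rapidly shrinking sequence of such intervals. ∎

## 5. Cascades

A *cascade* is a part of a nest with $s_j=\dots=s_{j+N+4}=s$. Each increase of the return time adds a member in $I^0$. So a nest $I^0\supset\dots\supset I^{d_0+1}$ is rich or contains a cascade.

For a cascade, let $(W_i)$ be the chain (3) with $d=j$, and put
$$D=I^{j+5},\qquad D^*=I^{j+N+5},\qquad F=f^s|_D,\qquad\Omega=\bigcup_{i<s}W_i.$$
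The *branches* of $F$ are the components of $D\setminus\{DF=0\}$. There are at most $2^b$ of them. We record three facts.

**(C1)** $|\Omega|\le2^b\sigma(I^{j+4})$. Indeed, choose one side of each turning point in $W_1,\dots,W_{s-1}$. The points of $W_1\cup\dots\cup W_s$ that use only the chosen sides on their way to $W_s$ form a tower, and these towers cover $\Omega$.

**(C2)** $F^l(D^*)\subset D$ for $l\le N$. So the nest $I^{j+4}\supset\dots\supset D^*$ becomes rich if it is continued by a return domain of $D^*$ with return time at least $Ns$.

**(C3)** Each component of $D\setminus\operatorname{Fix}F$ is nice. The pullbacks of a subinterval of $D$ along an orbit lying in $\Omega$ stay in $\Omega$.

Call a cascade *simple* if $F$ is increasing or has no fixed point. Then all $F$-orbits in $D$ are monotone. A second cascade, with primed data, is *subordinate* to the first if $W'_{5s'}$ lies in a component of $D\setminus\operatorname{Fix}F$ and the whole chain $(W'_i)$ lies in $\Omega$.

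**Lemma 10.** *There is $\theta<1$ such that a non-simple subordinate cascade satisfies $|\Omega'|\le\theta|\Omega|$.*

*Proof.* We have $s'=qs$, $F'=F^q$ and $W_i'\subset W_{i\bmod s}$. If $q=1$, then $F'$ has no fixed point. If $F$ is increasing, so is $F'$. If $F$ is decreasing, it swaps the sides of its fixed point, so $q$ is even and $F'$ is increasing. Hence $q\ge2$ and $F$ is not monotone.

Fix $j<s$. We show that $|W_j\setminus\Omega'|\ge\kappa|W_j|$. By Lemmas 3 and 4, $f^{2s}$ is controlled on $\hat W=(1+2\kappa)W_j$. Let $i\in[j,j+s)$ be the first index with $W_i$ turning. Then $h=f^{i-j+1}$ is unimodal on $W_j$ and takes equal values at the endpoints. Let $P$ be the component of $\Omega'$ containing the turning point of $h$, or $P=\emptyset$ if there is none.

Suppose that $|P|\ge(1-\eta)|W_j|$. Since $q\ge2$, we have $f^sP\subset W_j\setminus P$. By Lemma 3(b) and (c), $|Df^s|\le C\eta$ on $\hat W$. For small $\eta$, the map $f^s$ therefore contracts $\hat W$ into itself. The resulting periodic orbit attracts a critical point and passes within $C|V|$ of $z$, which we excluded.

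So $|P|\le(1-\eta)|W_j|$ for a uniform $\eta>0$. By Lemma 3(c), $|h(W_j\setminus P)|\ge\kappa|hW_j|$.

The components of $\Omega'$ in $W_j$ have disjoint images under $h$, and $h$ is injective on each of them except $P$. By symmetry of turning intervals, almost every value in $h(W_j\setminus P)$ has two preimages in $W_j\setminus P$. At most one of them lies in $\Omega'$. Hence $|h(W_j\setminus\Omega')|\ge\kappa|hW_j|$, and Lemma 3(b) completes the proof. ∎

From now on one constant $\theta<1$ serves in both Proposition 8 and Lemma 10.

## 6. Periodic itineraries

Code orbits by the components of $\operatorname{int}\hat M\setminus\mathcal C$. Let $[u]$ be the open interval of points whose itinerary begins with the word $u$. For a primitive word $w$ (one that is not a proper power) of length $p$, put
$$H=[w^2],\qquad K=[w^5],\qquad g=f^{2p},\qquad v(x)=g(x)-x,\qquad\mu(E)=\sum_{j<2p}|f^jE|.$$
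Then $g$ is an increasing diffeomorphism on $H$. The cylinders of the $p$ rotations of $w$ are disjoint. So by Lemma 4, $g$ is controlled on $K$ when $p$ is large and $K$ meets $M$.

**Lemma 11.** *The following hold uniformly as $p\to\infty$.*

(a) *$|H|\to0$ and $e(g,K)\to0$.*

(b) *Let $q\in H$ be fixed by $g$. If $y=q$, or if $y\in H$ and $v(y)(q-y)>0$, then $Dg(y)\ge1-o(1)$.*

*Proof.* (a) If $|H|\not\to0$, a fixed interval lies in $[w^2]$ for infinitely many primitive $w$. By (Q1) its itinerary is eventually periodic. This contradicts the Fine–Wilf theorem, by which a word of length $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. The second claim follows from Lemma 2(b).

(b) Write $H=(u,u')$. If $g(u)\ge u$, then $(u,q]$ has itinerary $w^\infty$. So a one-sided neighbourhood of a point of $\mathcal C\cup\partial\hat M$ has an itinerary of minimal period $p$. This is impossible for large $p$. Thus $g(u)<u$, and similarly $g(u')>u'$.

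The extreme fixed points $q_-\le q_+$ in $H$ therefore satisfy $Dg(q_\pm)\ge1$, and $y\in[q_-,q_+]\subset K$. Apply the minimum principle. ∎

**Proposition 12.** *Along any sequence of words with $p\to\infty$, $K\cap M\ne\emptyset$ and $K\to z$, we have $\mu(K)\to0$.*

*Proof.* Pass to a subsequence along which $\bigcup_{j<2p}f^jK$ has a Hausdorff limit $\Lambda$. By Lemma 11(a), $\Lambda\subset M$ is forward invariant, contains $z$, and is also the limit of $\bigcup_{j<p}f^jK$. If $|\Lambda|=0$, we are done.

Suppose that an open interval $I$ meets $\Lambda$. Eventually $f^jK$, $f^{j+p}K$ and $f^{j+2p}K$ lie in $I$ for some $j<p$, so $\mu(K)\le3\sigma(I)$. Hence we are also done if $\Lambda$ meets open intervals with arbitrarily small $\sigma$. By Corollary 9, applied at points of $\Lambda$, we may assume that every point of $\Lambda$ is recurrent.

Then $\Lambda$ has empty interior. Otherwise it would contain an interval invariant under an iterate $h$ of $f$. An interval map all of whose points are recurrent satisfies $h^2=\mathrm{id}$ (see [BC]). But an interval of periodic points of bounded period misses the cylinders $[w^2]$ for large $p$.

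Next, $\Lambda=\omega(z)$. Otherwise choose an open set $O\supset\omega(z)$ with $\partial O\cap\Lambda=\emptyset$ and $\Lambda\not\subset O$. For $x\in K$, consider the last iterate before time $p$ that lies outside $O$. Since $f^p(x)\to z$, a limit $y$ of these iterates satisfies $y\in\Lambda\setminus\overline O$ and $f^t(y)\in\overline O$ for all $t\ge1$. So $y$ is not recurrent, a contradiction.

Let $I\subset V$ be a nice interval containing a point $y$ of the orbit of $z$. The successive return domains containing $y$ form an infinite nest. There are three possibilities.

* The nest is rich. Proposition 8 gives a nice interval $I'$ meeting the orbit of $z$ with $\sigma(I')\le\theta\sigma(I)$.
* It contains a cascade, and the orbit of $y$ leaves $\Omega$. Some return of this orbit to $D^*$ then takes time at least $Ns$. By (C2) we reach the same conclusion.
* It contains a cascade, and the orbit of $y$ stays in $\Omega$. The cascade is not simple, since $y$ is recurrent and non-periodic. Start again with the component of $D\setminus\operatorname{Fix}F$ containing $y$. By (C3), any cascade found next is subordinate.

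If from some point on only the third possibility occurs, Lemma 10 gives $|\Lambda|=0$. Otherwise $\Lambda$ meets open intervals with arbitrarily small $\sigma$. ∎

The next lemma shows that slow motion occurs only near a nondegenerate almost parabolic point.

**Lemma 13.** *There are $\eta>0$ and $C$ with the following property. Suppose that $p>1/\eta$ and $K$ meets $M\cap(z-\eta,z+\eta)$. Let $Y\subset\overline K$ be a nondegenerate closed interval with $|v|\le\eta|Y|$ at both endpoints. Then there are $\lambda\neq0$ and $\Gamma=[x_*-r,x_*+r]\subset K$ such that $Y\subset\frac12\Gamma$ and:*

(i) *$Dg(x_*)=1$, $\lambda v(x_*)>0$ and $C^{-1}\le|\lambda|r\le C$;*

(ii) *each $f^j$, $j\le2p$, has distortion at most $C$ on $\Gamma$;*

(iii) *$|D^2g(x)/\lambda-1|\le\min\{\frac12,\ C(\mu(\Gamma)+|x-x_*|/r)\}$ almost everywhere on $\Gamma$.*

*Proof.* Take any sequence of data satisfying the hypotheses with $\eta\to0$. It suffices to prove the conclusion, with a common $C$, along a subsequence.

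*Step 1: $Dg\to1$ uniformly on $Y$.* Rescale $Y$ to $[0,1]$. By Lemma 3, a subsequence of the maps $g$ converges in $C^1$ near $[0,1]$ to a map $G$ fixing 0 and 1.

Suppose that $G\ne\mathrm{id}$ on $[0,1]$. By symmetry we may assume $G>\mathrm{id}$ between adjacent fixed points $q_1<q_2$. There are $x<y$ in $(q_1,q_2)$ with $DG(x)>1>DG(y)$. The minimum principle and Lemma 11(a) give $0\le DG(q_2)<1$.

So $g$ maps a neighbourhood of $q_2$ into itself as a uniform contraction. This neighbourhood contains no critical point of $g$, since no critical orbit converges to a periodic orbit near $z$. Hence it lies in $H$, contradicting Lemma 11(b).

*Step 2: the natural scale.* Fix a small $\eta_1>0$. Let $\hat\Gamma$ be the largest interval concentric with $Y$ on which $|Dg-1|\le\eta_1$. Eventually $g$ and $g^2$ map $(1-4\eta_1)\hat\Gamma$ into $\hat\Gamma\subset H$. So $(1-4\eta_1)\hat\Gamma\subset K$.

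If $\eta_1$ is small enough, $g$ is therefore controlled on $\hat\Gamma$. Apply Lemma 3(b) to both factors of $Dg=(Df^{2p-j}\circ f^j)\,Df^j$. Since $Dg\asymp1$, each $f^j$ has bounded distortion on $\hat\Gamma$. By Proposition 12, $\hat\mu=\mu(\hat\Gamma)\to0$.

Rescale $\hat\Gamma$ to $[-1,1]$. A subsequence of the maps $g$ converges in $C^1$ to a new limit $G\ne\mathrm{id}$ with $G(0)=0$ and $DG(0)=1$.

*Step 3: second derivatives.* Take derivatives with respect to the rescaled variable. Put $\beta(x)=\sum_c(\ell_c-1)/(x-c)$ and
$$u_j=Df^j,\qquad n_j=(\beta\circ f^j)u_j,\qquad N_j=\sum_{i<j}n_i,\qquad E_j=\sum_{i<j}(Da\circ f^i)u_i.$$
Then $\mathcal Nf^j=N_j+E_j$ and $\sum_j|E_{j+1}-E_j|\le C\hat\mu$.

The following estimates are uniform on compact subsets of $(-1,1)$. By Lemma 2(c), the $N_j$ are bounded. We have $Dn_j=(D\beta\circ f^j)u_j^2+n_j(N_j+E_j)$. Summation by parts gives $\sum n_jE_j=O(\hat\mu)$, and therefore
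$$DN_{2p}=\tfrac12N_{2p}^2-Q+O(\hat\mu),\qquad Q=\sum_{j<2p}\big((\tfrac12\beta^2-D\beta)\circ f^j\big)u_j^2.\tag{6}$$

Now $\frac12\beta^2-D\beta\asymp\operatorname{dist}(\cdot,\mathcal C)^{-2}$, so bounded distortion gives $Q(x)\asymp Q(0)$. Integrating (6) shows that $Q(0)$ is bounded. Thus $N_{2p}$ is locally uniformly Lipschitz. It follows that $G$ is $C^2$ on $(-1,1)$ and $N_{2p}\to\mathcal NG$. We may assume that $Q(0)\to Q_0\ge0$.

*Step 4: nondegeneracy.* Suppose that $D^2G(0)=0$. If $Q_0=0$, then (6) forces $G=\mathrm{id}$, which is false. If $Q_0>0$, then $\mathcal NG$ is strictly decreasing near 0, so $DG<1$ on a punctured neighbourhood of 0. Then $g$ has a fixed point tending to 0, and a fixed small $y<0$ violates Lemma 11(b).

So $D^2G(0)\ne0$, and by symmetry we may assume it is positive. Step 1 now implies $|Y|/|\hat\Gamma|\to0$. A fixed small $y<0$ has $G(y)>y$ and $DG(y)<1$. By Lemma 11(b), $v>0$ on $[y,1]$.

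Choose $x_*\to0$ with $Dg(x_*)=1$, and put $\lambda=N_{2p}(x_*)$. Near 0 we have
$$D^2g=Dg\,(N_{2p}+E_{2p})=\lambda+O(|x-x_*|+\hat\mu).$$
A sufficiently small fixed $r$ gives (i)–(iii), which are invariant under rescaling. ∎

Below, $o(1)$ denotes a quantity that tends to 0, uniformly in all data, as $V$ shrinks to $z$.

**Proposition 14.** *Consider a cascade and an open interval $T\subset M$. If $T,FT,\dots,F^{m-1}T$ lie in a single branch of $F$, then*
$$e(F^m,T)\le\min\{o(1),\,C|\Omega|^{1/2}\}.$$

*Proof.* Boundedly many iterates of $F$ are covered by Lemma 2, so assume $m>20$. Write the itinerary of the branch as $w^q$ with $w$ primitive. For $x\in T$, the sequence $x,gx,\dots,g^qx=F^2x$ is monotone. So $gx\in D$, and $s\le2p$. Thus $g$ is $F$ or $F^2$, and $p$ is large.

After discarding boundedly many final iterates, it remains to bound $e(g^k,T)$, where $T_l=g^lT$ lies in $K\cap D$ for $0\le l\le k+1$. Let $U$ be the convex hull of $T_0,\dots,T_k$. Let $I$ be the nice interval of which $D$ is a return domain, and let $D'\supset U$ be its pullback of order $2p$. Then $\mu(U)\le\mu(D')\le2|\Omega|$. By Lemmas 2(a) and 3(b),
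$$e(g,T_l)\le C\mu(U)\,|T_l|/|U|.\tag{7}$$
Write $T_l=(a_l,b_l)$. The orbits of the endpoints are monotone, so
$$\sum_{l<k}\big(|v(a_l)|+|v(b_l)|\big)\le2|U|.\tag{8}$$

Let $x^\circ$ minimise $|v|$ on $\overline U$. Let $Y$ be the convex hull of $x^\circ$ and all $x\in\overline U$ with $|v(x)|\le\eta|x-x^\circ|$, where $\eta$ comes from Lemma 13.

If $Y$ is a point, then $|T_l|\le\eta^{-1}(|v(a_l)|+|v(b_l)|)$. By (7) and (8) the loss is at most $C\mu(U)$, and Proposition 12 finishes this case.

Otherwise Lemma 13 applies to $Y$. On $\Gamma$ we have $|v(x)|>|\lambda|(x-x_*)^2/4$. If $D'\subset\Gamma$, then $g$ would map $D'$ onto $I\supset D'$ and have a fixed point in $\Gamma$. So $D'\not\subset\Gamma$, and hence $|D'\cap\Gamma|\ge r/2$. By (ii) and Proposition 12,
$$\xi^2:=\mu(U)+\mu(\Gamma)\le\min\{o(1),C|\Omega|\}.$$
We show that $e(g^k,T)\le C\xi$.

*Iterates not contained in $\xi\Gamma$.* For $x\in\overline U$ with $|x-x_*|\ge\xi r$ we have $|v(x)|\ge\kappa\xi|x-x_*|$. On $\Gamma$ this follows from the quadratic bound. Outside $\Gamma$ it follows from the definition of $Y$.

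If $T_l\not\subset\xi\Gamma$, apply this to the endpoint of $T_l$ farthest from $x_*$. We get $|T_l|\le C\xi^{-1}(|v(a_l)|+|v(b_l)|)$. By (7) and (8), these iterates lose at most $C\xi$ in total.

*Iterates contained in $\xi\Gamma$.* These are consecutive, and the last one loses at most $C\xi^2$ by (7). It remains to treat $g^j$ on an interval $E$ with $E,\dots,g^jE\subset\xi\Gamma$. Assume $x_*=0$ and $\lambda>0$, and put $v_0=v(0)>0$. On $\xi\Gamma$,
$$v(x)=(1+O(\xi))(v_0+\lambda x^2/2),\qquad Dg=1+O(\xi).$$
The ratio $v(gx)/v(x)$ is a value of $Dg$ on $[x,gx]$. Its logarithm therefore differs from $\log Dg(x)$ by $O(\lambda v(x))$. Summing along the orbit gives
$$Dg^j(x)=(1+O(\xi))\,v(g^jx)/v(x).$$
Also $\int_x^{gx}dy/v(y)=1+O(\xi)$.

Use the coordinate $\varphi\in(-\pi/2,\pi/2)$ defined by $x=\sqrt{2v_0/\lambda}\,\tan\varphi$. In it, $g^j$ has derivative $1+O(\xi)$, and it moves every point of $E$ by $(1+O(\xi))\,j\sqrt{\lambda v_0/2}$.

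Take $\varphi_1<\varphi_2$ in $E$ at distance $\Delta$, and let $\Delta'$ be the distance between their images. The derivative estimate gives $|\Delta'-\Delta|\le C\xi\Delta$. The displacement of $\varphi_2$ is at most $\pi/2-\varphi_2\le\pi-\Delta$, so also $|\Delta'-\Delta|\le C\xi(\pi-\Delta)$. Hence
$$\sin\Delta'=(1+O(\xi))\sin\Delta.$$
A cross-ratio in $x$ equals the same expression with lengths replaced by sines of differences in $\varphi$. So $e(g^j,E)\le C\xi$. ∎

## 7. Proof of Theorem A

By compactness it suffices to treat a single point $z$. Suppose first that $z$ is non-periodic. Let $f^n|_T$ be a diffeomorphism with $f^n(T)\subset V$, and put $T_k=f^kT$. We prove that $e(f^n,T)=o(1)$.

We move backwards in time. The *cost* of moving from time $t$ to time $t'$ is $e(f^{t-t'},T_{t'})$. A *state* is a pair $(I,t)$ with $I\subset V$ nice and $T_t\subset I$.

A *step* from $(I,t)$ goes to $(I^1,t')$. Here $t'<t$ is the previous visit to $I$, and $I^1\supset T_{t'}$ is the return domain. If there is no previous visit, the step goes to time 0 and the whole procedure ends. The intervals traversed in a step are disjoint. By Lemma 2, a step costs at most $\min\{o(1),C\sigma(I)\}$. It costs at most $C|\Omega|$ if those intervals lie in a set $\Omega$. Successive steps produce a nest.

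**Claim.** *From a state $(I,t)$ we can reach either time 0 or an earlier state $(I',t')$ with $\sigma(I')\le\theta\sigma(I)$, at cost at most*
$$\sum_{j\ge0}\min\{o(1),\,C(\theta^j\sigma(I))^{1/2}\}.$$

*Proof.* Take $d_0+1$ steps. If the nest is rich, continue it to length $k_0$ and apply Proposition 8. Otherwise it contains a cascade, and we work from the corresponding state $(D^*,t_1)$.

Let $\tau\ge0$ be the least time such that $T_k\subset D$ for $k=\tau,\tau+s,\dots,t_1$. During $[\tau,t_1]$ the orbit lies in $\Omega$.

*Once time $\tau$ is reached, at most $k_0$ further steps finish the proof.* Let $\tau'$ be the earliest of these times with $T_{\tau'}\subset D^*$, and step from $(D^*,\tau')$. If the return time were less than $Ns$, then by (C2) it would be a multiple of $s$, with all intermediate visits in $D$. This contradicts the choice of $\tau$ and $\tau'$. So the nest in (C2) is rich, and Proposition 8 applies.

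To move towards $\tau$, group the visits to $D$ into *runs* of consecutive visits to the same branch. By Proposition 14, each run costs at most $\min\{o(1),C|\Omega|^{1/2}\}$. If the cascade is simple, there are at most $2^b$ runs. In that case, or if there is only one run, we reach $\tau$ and finish.

Otherwise move through the latest run and one more period. We arrive at a time $t_2\ge\tau$ such that $T_{t_2}$ and $T_{t_2+s}$ lie in different branches. Then $T_{t_2}$ contains no fixed point of $F$. So it lies in a component $I''$ of $D\setminus\operatorname{Fix}F$, which is nice by (C3).

Take $d_0+1$ steps from $(I'',t_2)$, stopping at $\tau$ if a step would pass it. This costs at most $\min\{o(1),C|\Omega|\}$. If we reach $\tau$, or if the new nest is rich, we finish as before. Otherwise the new nest contains a cascade, which is subordinate by (C3). We repeat the procedure with this cascade.

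We obtain finitely many sets $\Omega_1\supset\Omega_2\supset\cdots$. All of the cascades except possibly the last are non-simple. By (C1) and Lemma 10, $|\Omega_j|\le C\theta^j\sigma(I)$. The $j$-th cascade costs at most $\min\{o(1),C|\Omega_j|^{1/2}\}$, and there are only boundedly many other steps. This proves the Claim. ∎

Apply the Claim repeatedly, starting from $(V,n)$. Since $\sigma(V)\le|\hat M|$, we obtain
$$e(f^n,T)\le\sum_{i,j\ge0}\min\{o(1),\,C\theta^{(i+j)/2}\}.$$
By dominated convergence, this tends to 0 as $V$ shrinks.

Finally, let $z$ be a hyperbolic repelling periodic point, and let $V=(z-r,z+r)$. The pullbacks of $V$ along the periodic orbit have total length $O(r)$. By Lemma 2(a), the loss is $O(r)$ as long as the intervals $T_k$, followed backwards, stay in these pullbacks.

The first $T_k$ that does not is close to one of the finitely many non-periodic points of $M$ that $f$ maps into the orbit of $z$. It shrinks to that point as $r\to0$. The non-periodic case handles the remaining iterates. ∎

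## 8. Proof of Theorem B

Choose a $C^\infty$ unimodal map $f_0:[0,1]\to[0,1]$, quadratic near $c=1/2$, with $f_0(0)=f_0(1)=0$ and $f_0(c)=1$. We require that $v=f_0-\mathrm{id}$ is positive on $(0,c]$, that $Dv(0)=0$, and that
$$\omega(v(x))\ge v(x)/x\quad\text{near }0.$$
Since $\omega(t)/t\to\infty$, the last condition holds when $v$ is sufficiently flat at 0.

Let $c=x_0>x_1>\cdots$ be the backward orbit of $c$ along the increasing branch. Put $d_k=x_{k-1}-x_k=v(x_k)$. Then $d_{k+1}/d_k\to1$, and for large $k_*$,
$$\sum_{k\ge k_*}\omega(d_k)\ge\sum_{k\ge k_*}\frac{d_k}{x_k}\ge\sum_{k\ge k_*}\log\frac{x_{k-1}}{x_k}=\infty.\tag{9}$$

Let $\psi$ be smooth and supported in $(-1/4,1/4)$, with $\psi(0)=0$ and $D\psi(0)=1$. Define
$$f(x)=f_0(x)-\sum_{k\ge k_*}\omega(d_k)\,d_k\,\psi\Big(\frac{x-x_k}{d_k}\Big).$$
For large $k_*$ the supports are disjoint and $f$ is unimodal. The derivative of the $k$-th term is bounded by $C\omega(d_k)$ and has Lipschitz constant at most $C\omega(d_k)/d_k$. By concavity of $\omega$, the derivative $Df$ has modulus of continuity $O(\omega)$. Since $f(x_k)=x_{k-1}$, the fixed point $0=f^2(c)$ is topologically repelling.

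Bounded distortion for $f_0$ on the disjoint intervals $(x_k,x_{k-1})$ gives $Df_0^k(x_k)\,d_k\le C$. Also $Df(x_k)=Df_0(x_k)-\omega(d_k)$ for $k\ge k_*$. By (9), $Df^k(x_k)\,d_k\to0$.

Let $V\subset(x_1,1)$ be any open interval containing $c$. Its pullback $T$ of order $k$ containing $x_k$ is diffeomorphic and lies in $(x_{k+1},x_{k-1})$. By (2),
$$\lim_{J\to x_k}B(f^k,T,J)\le\rho_V(c)\,Df^k(x_k)\,d_k\longrightarrow0\qquad(k\to\infty).$$
This proves Theorem B. ∎
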